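# Shakedown and permanent hysteresis in a mesoscale theory of plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Hamilton–Jacobi theory of plasticity of Sethna, Rauscher and Bouchaud hardens into a reversible state. A deviatoric stress makes the Hamiltonian a saddle, so results for convex Hamiltonians do not apply. We prove that unloading is in general irreversible in two and three dimensions. In two dimensions reversibility is restored at long times: under any bounded loading history, proportional or not, the field converges to a function of the current stress, given by a mountain-pass formula. In three dimensions this holds for all histories in a linear space of stresses if and only if every stress in that space is a pure shear. For any other stress, including the tension test, an open set of initial fields has a hysteresis loop that never closes.

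---

A specimen loaded repeatedly within fixed limits may harden until it responds reversibly to every load it meets. Engineers call this *shakedown* [1]. It may instead go on yielding in every cycle, with a *hysteresis loop* that never closes. Macroscopic theories decide between these outcomes with a postulated yield surface. Sethna, Rauscher and Bouchaud [2] proposed a scalar field theory in which cusps generate the yield surface, and reported from simulations that it hardens and unloads reversibly. In this paper we prove for which kinds of loading their theory becomes reversible.

Tensorial successors of the theory also form walls in finite time [3], but we know of no hardening theorem for them. Three lines of mathematical work bear directly on our question. (1) For a convex Hamiltonian and a scalar load, unloading and reloading cancel [4], and the solution remembers only the successive extrema of the load [5,6]. In the quadratic case it has no cusps strictly between the extreme past loads [7]. This explains the one-dimensional simulations of [2], but a nonzero traceless stress never gives a convex Hamiltonian. (2) Without convexity, solutions still exist for every continuous load [8], but arbitrarily small oscillations can leave a trace [9]. The long-time results known to us concern unbounded noise, which flattens the field [10]. (3) Minimax solutions [11] depend only on the current load. For a saddle Hamiltonian they generally differ from viscosity solutions [12], which are recovered by iterating the minimax over short steps [13]. We will find that bounded shear loading drives the viscosity solution towards a minimax solution.

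The evolution law of [2] is

$$\frac{\partial\Psi}{\partial t}=\frac{dS_{ij}}{dt}\,\nabla_i\Psi\,\nabla_j\Psi . \tag{1}$$

The history $S(t)$ is a continuous path of traceless symmetric $3\times3$ matrices with $S(0)=0$. The initial field is $\mathbb Z^3$-periodic and has Lipschitz constant $L$. The two-dimensional theory is the case where $\Psi$ is independent of $x_3$ and the third row of $S$ vanishes. We write $\|\cdot\|$ for the supremum norm, $|S|$ for the operator norm and $\langle\cdot\rangle$ for the spatial average. Numerical subscripts on fields denote spatial derivatives.

As in [2], we take the viscosity solution, and we use its standard properties for piecewise linear histories [14]. It is the uniform limit of the solutions with an added term $\nu\nabla^2\Psi$ as $\nu\to0$. It propagates at finite speed and obeys the comparison principle, also against smooth quadratic barriers. Hence $\|\Psi\|$, the Lipschitz constant and the distance between two solutions never grow. General histories are reached by approximation, through eq. (5) below.

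We say that the field *shakes down* if, for some field $\Psi_\infty(S)$ depending on the stress alone,

$$\|\Psi(t)-\Psi_\infty(S(t))\|\to0\qquad\text{as }t\to\infty . \tag{2}$$

A *pure shear* is a traceless stress $B$ with $\det B=0$. It can be written $B=aa^T-bb^T$ with $a\perp b$ and $|a|=|b|$. For such $B$ we define the mountain-pass operator, a planar version of the minimax of [11],

$$R_Bf(y)=\sup_\gamma\ \inf_{(\alpha,\beta)\in\gamma}\Big[f(y+\alpha a+\beta b)+\frac{\beta^2-\alpha^2}{4}\Big]. \tag{3}$$

Here $\gamma$ ranges over the plane curves along which $\beta$ runs from $-\infty$ to $+\infty$. The signs of $a$ and $b$ do not matter. We will prove three statements.

**(A)** *Let $S=\sigma\hat S$ with any $\hat S\neq0$, in two or three dimensions. There are an initial field and a constant $c>0$ such that, after loading to $\sigma=1$, unloading to $1-\delta$ and reloading to $1$ changes the field by at least $c\delta$, for all $0<\delta\le1$.*

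**(B)** *Let $V$ be a linear space of pure shears. Every initial field shakes down under every bounded history in $V$, with $\Psi_\infty(S)=R_{S-S_0}f$ for some $S_0\in V$ and some field $f$. Let $\Omega$ be the set of limit points of $S(t)$ as $t\to\infty$. Then $\Psi_\infty$ solves eq. (1) along every continuous loading path in $\Omega$.*

**(C)** *Let $\det\hat S\ne0$, and cycle $\sigma$ between $0$ and $1$. There are a constant $c>0$ and a nonempty set of initial fields, open in the supremum norm, for which the fields at $\sigma=\frac12$ on loading and on unloading differ by at least $c$ in every cycle.*

In two dimensions every deviatoric stress is a pure shear, so (B) covers all bounded histories. Its last sentence is the exact form of work hardening: the elastic domain of the limit contains every stress that keeps recurring. Together, (B) and (C) show that shakedown holds throughout a linear space of stresses if and only if the determinant vanishes on it.

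We will repeatedly use a doubling argument of Lions and Souganidis [8]. Let $\Psi$ and $\tilde\Psi$ be solutions for piecewise linear histories $S$ and $\tilde S$, and consider the bound

$$\Psi(x,t)-\tilde\Psi(y,t)\le M+\tfrac14\,z\cdot C(t)^{-1}z . \tag{4}$$

Here either $z=x-y$ and $\dot C=-\dot S+\dot{\tilde S}$, or $z=(x,y)$ and $\dot C=\mathrm{diag}(-\dot S,\dot{\tilde S})$. If the bound holds initially, it persists as long as $C(t)$ is positive definite. Indeed, $\pm\frac14x\cdot C^{-1}x$ solves eq. (1) when $\dot C=\mp\dot S$. Over each short step we can therefore apply comparison first in $x$ with $y$ frozen, and then in $y$ with $x$ frozen.

For equal initial fields and $|S-\tilde S|\le\eta$, we may take $z=x-y$, $C(0)=2\eta I$ and $M=2L^2\eta$. This gives, uniformly in time,

$$\|\Psi(t)-\tilde\Psi(t)\|\le2L^2\sup|S-\tilde S| . \tag{5}$$

We begin with (A), which is caused by a junction of three cell walls. The matrix $\hat S$ has eigenvalues of both signs. For fields depending only on two corresponding coordinates, a rescaling turns eq. (1) into $\partial_\sigma\Psi=H(\nabla\Psi)$ with $H=p_1^2-p_2^2$. Start from $f=\max(2|x_1|,x_2)$. On loading, the solution is

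$$\max\big(2|x_1|+4\sigma,\;x_2-\sigma\big)=f(x_1,x_2-5\sigma)+4\sigma .$$

This is a subsolution, being a maximum of affine solutions. It is a supersolution because its subgradients $p$ lie in the triangle with corners $(\pm2,0)$ and $(0,1)$, with $\sigma$-derivative $4-5p_2\ge4(1-p_2)^2-p_2^2\ge H(p)$. The loaded field is thus a translate of $f$, up to a constant.

Now unload $f$ by $\delta$. Since $f\ge0$ and $f\ge x_2$, the result lies above both $0$ and $x_2+\delta$, and hence above their mean. Reloading turns this mean into $x_2/2+\delta/4$. The junction has therefore risen by at least $\delta/4$.

Only a bounded region enters this argument. We may cut $f$ off far away, repeat it with a large period $N$, and return to period one by the symmetry $\Psi\to N^{-2}\Psi(Nx)$. This proves (A). For each fixed $\delta$, nearby smooth initial fields are irreversible as well.

We turn to (B), and first identify the possible spaces $V\ne\{0\}$. Choose axes in which some $B\in V$ has $p\cdot Bp=p_1p_2$. For $A\in V$, the term linear in $s$ of the identity $\det(B+sA)=0$ gives $A_{33}=0$. The quadratic term then gives $A_{13}A_{23}=0$. Since $V$ is linear, one factor vanishes on all of $V$, say $A_{23}$. The cubic term now gives $A_{22}A_{13}=0$, which leaves two cases:

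- If $A_{13}\equiv0$, all stresses act in one plane, which we call $W$.
- If $A_{22}\equiv0$, then also $A_{11}\equiv0$, and all stresses are antiplane shears $p\cdot Ap=2p_1(A_{12}p_2+A_{13}p_3)$. We then let $W$ be the $x_1$-axis.

In both cases $W$ lies in the range of every nonzero element of $V$. On any straight *leg* of a history in $V$, a rotation and a rescaling of time bring eq. (1) to the form

$$\partial_tu=u_1u_2,\qquad0\le t\le T, \tag{6}$$

with $W$ spanned by $e_1$, or by $e_1$ and $e_2$.

Our measure of plastic activity is the energy $E=\frac12\langle|\nabla_W\Psi|^2\rangle$, where $\nabla_W$ is the gradient along $W$. Add $\nu\nabla^2u$ to eq. (6) and mollify the initial field on the scale $\nu$, which does not increase $E$ or $L$. Integration by parts gives

$$\frac{d}{dt}\frac12\langle u_1^2\rangle=\frac16\langle\partial_2u_1^3\rangle-\nu\langle|\nabla u_1|^2\rangle=-\nu\langle|\nabla u_1|^2\rangle ,$$

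and likewise for $u_2$. This cancellation is known from the anisotropic KPZ equation [15], and is the total divergence noticed in [2]. Since $E$ is lower semicontinuous, the regularized solutions $u^\nu$ satisfy

$$\limsup_{\nu\to0}\ \nu\int_0^T\langle|\nabla u^\nu_1|^2\rangle\,dt\le E(u(0))-E(u(T)). \tag{7}$$

In particular, $E$ does not increase from the start of a leg to its end.

To see what vanishing energy loss implies, note that for every real $k$ the field

$$U^k(x,t)=u(x_1,\,x_2-kt,\,x_3,\,t)-kx_1$$

also solves eq. (6), with or without viscosity. A *thread* of $U^k$ is an $L$-Lipschitz curve $x_1=\xi(t)$, $0\le t\le T$, at fixed $x_2$ and $x_3$, along which $U^k$ is constant. We call the solution *elastic* if, for every $k$, a thread passes through every point of space-time.

**(I)** *If $L$-Lipschitz initial fields $f_n$ converge uniformly to $f$, and their energy losses on the leg tend to zero, then the solution $u$ starting from $f$ is elastic.*

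The proof uses entropies of Kruzhkov type, weighted by a function of the field as in the treatment of Burgers' equation in [16]. By eq. (7) we can choose $\nu_n\to0$ so that the regularized solutions $u^n$ converge uniformly to $u$, while $D_n=\nu_n\int_0^T\langle|\nabla u_1^n|^2\rangle dt\to0$. Put $F_n(s)=\sqrt{s^2+\nu_n^2}$. Since $\int F_n''=2$, the quantity

$$\nu_n\int_0^T\big\langle F_n''(u_1^n-k)\,|\nabla u^n_1|^2\big\rangle\,dt \tag{8}$$

has integral $2D_n$ over $k$. Along a subsequence it tends to zero for almost every $k$, and we fix such a $k$.

Drop the index $n$, write $U$ for the regularized $U^k$, and put $v=U_1$. For a smooth, compactly supported $\theta\ge0$, the density $m=\theta(U)F(v)$ obeys

$$\partial_tm-\partial_1(U_2m)=\nu\nabla^2m+\theta\,(vF'-F)\,v_2-\nu\Big[\theta''F|\nabla U|^2+2\theta'F'\,\nabla U\cdot\nabla v+\theta F''|\nabla v|^2\Big]. \tag{9}$$

The right side tends to zero when integrated against a smooth function of compact support. For the last term this is our choice of $k$. For the others, use the bounds on $m$ and $\nabla U$, the inequalities $|vF'-F|\le\nu$ and $|F'|\le1$, and the local estimate $\nu\iint|\nabla v|=O(\sqrt{\nu D_n})$.

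Now fix a point $(x^0,t_0)$ and another time $t_1$. Put $h=U^k(x^0,t_0)$ and $\tau=|t_1-t_0|$. We claim that $U^k$ takes the value $h$ at time $t_1$, at the same $x_2$ and $x_3$, somewhere in $|x_1-x_1^0|\le L\tau$.

Suppose not. Then, for some $\delta>0$, $U^k(\cdot,t_1)$ omits all of $[h-\delta,h+\delta]$ on the $4\delta$-neighbourhood of that segment. Take $\theta$ supported in $(h-\delta,h+\delta)$ with $\theta(h)>0$, and test eq. (9) with

$$\chi=\rho\big(|x_1-x_1^0|+L|t-t_1|\big)\,\omega(x_2,x_3).$$

Here $\rho$ is smooth and nonincreasing, equal to $1$ up to $L\tau+\delta$ and to $0$ beyond $L\tau+2\delta$. The cutoff $\omega\ge0$ equals $1$ within distance $\delta$ of $(x_2^0,x_3^0)$ and vanishes beyond $2\delta$.

As $t$ moves from $t_0$ to $t_1$, $\chi$ grows at the rate $L|\chi_1|\ge|U_2\chi_1|$. For every $t$ between these times we therefore have

$$\int\chi m\,(t)\,dx\le\int\chi m\,(t_1)\,dx+o(1)=o(1),$$

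because $m(t_1)$ vanishes on the support of $\chi$ for large $n$. Let $\Theta'=\theta$, so that $|\partial_1\Theta(U)|\le m$. In the limit, $\partial_1\Theta(U^k)=0$ within distance $\delta$ of $x^0$ at all these times. Equation (6) holds almost everywhere, so there also $\partial_t\Theta(U^k)=U^k_2\,\partial_1\Theta(U^k)=0$. Hence $\Theta(U^k(x^0,t_1))=\Theta(h)$. This forces $U^k(x^0,t_1)=h$, a contradiction.

The claim extends to all $k$ by continuity. Applying it on finer and finer partitions of $[0,T]$, forwards and backwards from $t_0$, gives a thread by the Arzelà–Ascoli theorem. This proves (I).

Threads depend on the direction of the leg. To compare different legs we need a quantity common to all of them, and eq. (3) provides it. The operator $R_B$ preserves order and commutes with translations and with adding constants. It therefore increases neither distances nor Lipschitz constants. Also $R_0$ is the identity.

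Let $f$ be $L$-Lipschitz and $\Lambda>2L|a|$. The bracket in eq. (3) decreases with $|\alpha|$ for $|\alpha|\ge\Lambda$, and increases with $|\beta|$ for $|\beta|\ge\Lambda$. The supremum is thus unchanged if we use all compact curves from $\beta\le-\Lambda$ to $\beta\ge\Lambda$, or only those that cross the square $[-\Lambda,\Lambda]^2$ from bottom to top. Up to signs, $a$ and $b$ depend continuously on $B$. Hence $R_Bf$ is continuous in $B$, uniformly over bounded $B$ and $L$-Lipschitz $f$.

**(II)** *If $u$ is elastic on a leg, then $R_{S_*-S(t)}\,u(t)$ is independent of $t$ for every $S_*\in V$.*

Fix $y$, and put $B(t)=S_*-S(t)$ and $c(t)=R_{B(t)}u(t)(y)$. By continuity it suffices to work on a closed time interval where $B(t)\ne0$. All error terms below are uniform on that interval.

The points $x=y+2B(t)p$ form a plane $\Pi(t)$, which contains the direction $e_1\in W$. On it define $\phi(x,t)=p\cdot B(t)p$. This equals $(\alpha^2-\beta^2)/4$, so the bracket in eq. (3) is $g=u-\phi$. Moreover,

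$$\phi(x+\xi e_1,t)=\phi(x,t)+p_1\xi+O(\xi^2). \tag{10}$$

At time $t_0$, take a curve that crosses a fixed large square and on which $g\ge\mu$. Let $\tau$ be small, of either sign. Choose successive points $x^j=y+2B(t_0)p^j$ along the curve, with $p^j$ bounded and $|p^{j+1}-p^j|\le\tau^2$. Consider the moving lines

$$\ell_j(t)=y+2B(t)p^j+\mathbb Re_1\subset\Pi(t).$$

Since $2\dot Bp=-(p_2,p_1,0)$, the line $\ell_j$ moves in the $x_2$-direction with velocity $-k$, where $k=p_1^j$. It therefore carries threads of $U^k$. At its base point $y+2B(t)p^j$, the quantity $\phi-kx_1$ has time derivative $-p^j_1p^j_2+p^j_1p^j_2=0$. By eq. (10), $g=U^k+\text{const}+O(\tau^2)$ within distance $O(\tau)$ of the base point. Between the times $t_0$ and $t_0+\tau$, $g$ is thus constant up to $O(\tau^2)$ along each thread in this region.

Follow a thread from each $x^j$ to its endpoint $\bar x^j$ at time $t_0+\tau$. We show that $g\ge\mu-O(\tau^2)$ on the segment from $\bar x^j$ to $\bar x^{j+1}$. The lines $\ell_j$ and $\ell_{j+1}$ stay $O(\tau^2)$ apart. We may therefore project the segment and the second thread onto $\ell_j$, changing $g$ by $O(\tau^2)$.

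Take a point of the projected segment and trace its own thread back to time $t_0$. This thread either meets one of the other two, or stays between them and arrives within $O(\tau^2)$ of $x^j$. In both cases it passes through a point where $g\ge\mu-O(\tau^2)$, which gives the bound.

The polygon through the $\bar x^j$ lies in $\Pi(t_0+\tau)$, and its ends have moved by only $O(\tau)$. It is thus an admissible curve, and $c(t_0+\tau)\ge c(t_0)-O(\tau^2)$. This holds for both signs of $\tau$ and every $t_0$. Hence $c$ is constant, which proves (II).

**(III)** *Let $K\subset V$, and let $L$-Lipschitz fields $v_S$ satisfy $v_{S'}=R_{S'-S}\,v_S$ for all $S,S'\in K$. Then $v_S$ solves eq. (1) along every continuous path in $K$.*

This is a variant of the iterated minimax of [13]. Inscribe in the path a polygon with steps $|B|<\eta$. Let $u$ be the solution along the polygon with the same initial field as $v$. We show that at every vertex

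$$|v(x)-u(y)|\le L^2\eta+\frac{|x-y|^2}{4\eta}.$$

This holds initially. For fixed $y$, the operator $R_B$ maps $\pm|x-y|^2/4\eta$ to $\pm\frac14(x-y)\cdot(\eta I\mp B)^{-1}(x-y)$. To see this, note that eq. (3) lies between $\sup_\alpha\inf_\beta$ and $\inf_\beta\sup_\alpha$, and that these agree because the variables separate. For fixed $x$, the evolution of $u$ over the same step then restores the matrix $\eta I$, exactly as in eq. (4). So the bound is reproduced at each step. Refining the polygon and letting $\eta\to0$ proves (III), by eq. (5).

We can now complete (B). Fix $\eta>0$, and choose times $t_j\to\infty$, with $t_0=0$, so that $S$ varies by at most $\eta$ on each $[t_j,t_{j+1}]$. Round each $S(t_j)$ to a finite $\eta$-net in $V$, keeping $S(0)=0$, and interpolate linearly. The new history $\tilde S$ satisfies $|S-\tilde S|\le2\eta$ and uses only finitely many distinct legs. Let $\tilde\Psi$ be its solution.

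Call a union $K$ of these legs and vertices *hardened* if there are $L$-Lipschitz fields $v_S$, $S\in V$, with two properties. First,

$$R_{S_*-S}\,v_S=v_{S_*}\qquad\text{for all }S\in K,\ S_*\in V. \tag{11}$$

Second, $\|\tilde\Psi(t_j)-v_{\tilde S(t_j)}\|\to0$ along some sequence of indices with $\tilde S(t_j)\in K$. By the Arzelà–Ascoli theorem, $\tilde\Psi(t_j)$ converges along a sequence of visits to some vertex. That vertex is hardened, with eq. (11) serving to define the other $v_{S_*}$. Take a maximal hardened set $K$.

Suppose that legs not contained in $K$ are used at arbitrarily late times. After each index of our sequence, take the first such leg. Along a subsequence it is always the same leg, traversed in the same direction from a point $S_1\in K$. Until this leg begins, $v_{\tilde S(t)}$ is a solution by (III), so its distance from $\tilde\Psi$ cannot grow. The fields at the start of the leg therefore converge to $v_{S_1}$.

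The energy losses on these traversals tend to zero, because $E(\tilde\Psi(t_j))$ is nonincreasing and nonnegative. By (I), the solution $u$ that starts from $v_{S_1}$ is elastic on the leg. By (II) and eq. (11), $R_{S_*-S}\,u=v_{S_*}$ at every point $S$ of the leg. Taking $S_*=S$ gives $u=v_S$. Thus eq. (11) extends to the new leg, contradicting the maximality of $K$.

So $\tilde S$ eventually stays in $K$, and (III) gives $\|\tilde\Psi(t)-v_{\tilde S(t)}\|\to0$. By eq. (11), the following limit holds for $\tilde\Psi$ and $\tilde S$:

$$\big\|\Psi(t')-R_{S(t')-S(t)}\,\Psi(t)\big\|\to0\qquad\text{as }t,t'\to\infty . \tag{12}$$

Since $\eta$ was arbitrary, eq. (5) and the uniform continuity of $R_B$ give it for $\Psi$ and $S$ as well.

Now let $t$ run through a sequence along which $S(t)\to S_0$ and $\Psi(t)\to f$. This gives eq. (2) with $\Psi_\infty(S)=R_{S-S_0}f$. Next let $S(t)$ and $S(t')$ approach any two points of $\Omega$. This shows that $\Psi_\infty$ satisfies the hypothesis of (III) on $\Omega$, and (B) is proved.

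We come to (C). If $\det\hat S\ne0$, a linear change of coordinates, and $\Psi\to-\Psi$ if necessary, brings the Hamiltonian to the form $H=p_1p_2+p_3^2$. Let $w$ be the solution starting at $\sigma=0$ from

$$w_0=\min\big(|x_1|+x_3,\ |x_2|-x_3\big). \tag{13}$$

We first show that $w$ returns exactly to $w_0$ after each cycle. The fields $|x_1|+x_3+\sigma$ and $|x_2|-x_3+\sigma$ are solutions on both loading and unloading, since $H=1$ on all their generalized gradients. They bound $w$ from above. For signs $\epsilon$ and $\epsilon'$, put

$$\ell_{\epsilon\epsilon'}(x,\sigma)=\min_{|\mu|\le1}\big[p^\mu\cdot x+\sigma H(p^\mu)\big],\qquad p^\mu=\Big(\epsilon\,\frac{1+\mu}2,\ \epsilon'\,\frac{1-\mu}2,\ \mu\Big).$$

The function $H(p^\mu)=\epsilon\epsilon'(1-\mu^2)/4+\mu^2$ is strictly convex in $\mu$. For $\sigma>0$ the minimizer is therefore unique, and $\ell_{\epsilon\epsilon'}$ is a $C^1$ solution, valid in both directions of loading. At $\sigma=0$ the maximum of these four fields equals $w_0$. They bound $w$ from below, so $w=w_0$ whenever $\sigma=0$.

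The two halves of the cycle nevertheless differ. We have $w_0\le(|x_1|+|x_2|)/2$, and on loading $(|x_1|+|x_2|)/2+\sigma/4$ is a supersolution. Hence

$$w(0,\sigma=\tfrac12)\le\tfrac18\qquad\text{on loading.} \tag{14}$$

At $\sigma=1$, put $\zeta=(x_1-x_2)/2$. Minimizing over all real $\mu$ gives

$$\ell_{\pm\pm}\ge\pm\frac{x_1+x_2}2+\frac14-\frac{(x_3\pm\zeta)^2}3 .$$

Averaging these two lower bounds, $w\ge\frac14-(\zeta^2+x_3^2)/3$ at $\sigma=1$. On unloading by $s=1-\sigma\le\frac12$, consider

$$\underline w=\frac14-\frac{\zeta^2}3-\frac{x_3^2}{3-4s}.$$

It satisfies $\partial_s\underline w=-\underline w_3^2$ and $\underline w_1\underline w_2\le0$, so $\partial_s\underline w\le-H(\nabla\underline w)$. It is thus a subsolution, and

$$w(0,\sigma=\tfrac12)\ge\tfrac14\qquad\text{on unloading.} \tag{15}$$

It remains to make the example periodic in space. Finite speed of propagation is of no use over infinitely many cycles, so we use eq. (4) with $z=(x,y)$ and $\tilde S=S$. In the present coordinates $|S|\le1$. Let two $L$-Lipschitz initial fields agree on the ball $|x|\le r$, and put $\delta=2L/r$. Choose $C(0)$ to be the matrix of the quadratic form

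$$(p,q)\mapsto\delta|p-q|^2+|p+q|^2/\delta .$$

The term $|p\cdot Sp-q\cdot Sq|\le|p-q|\,|p+q|$ is at most half of this form, so $C(t)$ stays positive definite forever. Also

$$\tfrac14\,z\cdot C(0)^{-1}z=\frac{|x-y|^2}{16\delta}+\frac{\delta\,|x+y|^2}{16}.$$

At any point $x$, the initial fields differ by at most $2L(|x|-r)_+\le L|x|^2/2r$. Using this at the midpoint of $x$ and $y$ gives

$$\Psi(x,0)-\tilde\Psi(y,0)\le L|x-y|+\frac{L|x+y|^2}{8r}.$$

So eq. (4) holds with $M=4L^2\delta$. By symmetry, for all times,

$$|\Psi(0,t)-\tilde\Psi(0,t)|\le8L^3/r . \tag{16}$$

Now cut $w_0$ off between the radii $r$ and $2r$, and repeat it with a large period in the original coordinates. Since $w_0(0)=0$, the Lipschitz constant stays bounded as $r$ grows. For large $r$, eq. (16) preserves a gap of $\frac1{16}$ between eqs. (14) and (15) in every cycle. We rescale to period one as before. Distances between solutions never grow, so half of the rescaled gap survives for an open set of initial fields, which contains smooth ones. This proves (C). Other load amplitudes follow by multiplying $\Psi$ by a constant.

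Some questions remain open. We have no rate for the convergence in (B). For a closed non-proportional cycle we have shown that the cycle itself becomes elastic, but not that the region it encloses does. Statement (C) gives an open set of initial fields, and does not say how often a Gaussian random field falls into it. We have also not addressed the coarsening of the cells, which [2] found to be at odds with experiment.

The hardening mechanism proposed in [2] is thus exact, but only asymptotically, and only under shear is it guaranteed. One unloading does not make the field elastic, because junctions of cell walls go on yielding. Under any bounded history in a linear space of pure shears, and so under every bounded history in two dimensions, this yielding dies out and the field becomes a function of the stress. Under a stress with three nonzero principal values, the same equation can yield in every cycle forever.

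**References**

[1] E. Melan, *Ing.-Arch.* **9** (1938) 116.

[2] J. P. Sethna, M. Rauscher and J.-P. Bouchaud, *Europhys. Lett.* **65** (2004) 665; cond-mat/0203397.

[3] S. Limkumnerd and J. P. Sethna, *Phys. Rev. Lett.* **96** (2006) 095503.

[4] E. N. Barron, P. Cannarsa, R. Jensen and C. Sinestrari, *Indiana Univ. Math. J.* **48** (1999) 385.

[5] P. Gassiat, B. Gess, P.-L. Lions and P. E. Souganidis, *Speed of propagation for Hamilton–Jacobi equations with multiplicative rough time dependence and convex Hamiltonians*, arXiv:1805.08477.

[6] H. Hoel, K. H. Karlsen, N. H. Risebro and E. B. Storrøsten, *J. Differential Equations* **265** (2018) 2708.

[7] P.-L. Lions and P. E. Souganidis, *New regularity results and long time behavior of pathwise (stochastic) Hamilton–Jacobi equations*, arXiv:1909.05672.

[8] P.-L. Lions and P. E. Souganidis, *C. R. Acad. Sci. Paris Sér. I* **326** (1998) 1085; **327** (1998) 735.

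[9] P. Gassiat, *C. R. Math.* **355** (2017) 296.

[10] P. Gassiat, B. Gess, P.-L. Lions and P. E. Souganidis, *Long-time behaviour of stochastic Hamilton–Jacobi equations*, arXiv:2211.12099.

[11] M. Chaperon, *C. R. Acad. Sci. Paris Sér. I* **312** (1991) 345.

[12] V. Roos, *Anal. PDE* **13** (2020) 1145.

[13] Q. Wei, *Nonlinearity* **27** (2014) 17.

[14] M. G. Crandall and P.-L. Lions, *Trans. Amer. Math. Soc.* **277** (1983) 1.

[15] R. A. da Silveira and M. Kardar, *Non-linear stochastic equations with calculable steady states*, cond-mat/0302003.

[16] C. De Lellis, F. Otto and M. Westdickenberg, *Quart. Appl. Math.* **62** (2004) 687.
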